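\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\NN}{\mathbb N}
\newcommand{\ext}[1]{A\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title{Hilbert-Kunz functions and local Chern characters for ideals of infinite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
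\maketitle

\begin{abstract}
We prove a formula for the Hilbert-Kunz multiplicity of an arbitrary $\m$-primary ideal in which the Frobenius map does not appear. The multiplicity is an infimum of normalized local Chern characters of free complexes over finite extensions of the ring. The formula comes from a theorem on complete local domains of dimension $d$, of any characteristic and not necessarily Cohen-Macaulay. Every cyclic module killed by $\m^n$ has a free resolution of length $d$, up to an error which is killed by a fixed non-zero element and has length $O(n^{d-1+\epsilon})$. The exponent $d-1$ cannot be lowered for any singular ring.

In contrast, the second coefficient of the Hilbert-Kunz function is not controlled by local Chern characters. We construct a normal Cohen-Macaulay ring on which it vanishes for all ideals of finite projective dimension, but not for all ideals.
\end{abstract}

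\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$, and let $I$ be an $\m$-primary ideal. We write $q=p^e$, and $I^{[q]}$ denotes the ideal generated by the $q$-th powers of the elements of $I$. For a finitely generated module $M$, Monsky~\cite{Mo} showed that the {\em Hilbert-Kunz function} $\ell_A(M/I^{[q]}M)$ has the form $e_{HK}(I,M)q^d+O(q^{d-1})$. The real number $e_{HK}(I,M)$ is the {\em Hilbert-Kunz multiplicity}. When $A$ is excellent and normal with perfect residue field, Huneke, McDermott and Monsky~\cite{HMM} refined this to
\[
\ell_A(M/I^{[q]}M)=e_{HK}(I,M)\,q^d+\beta(I,M)\,q^{d-1}+O(q^{d-2}),
\]
and expressed $\beta$ through a homomorphism $\tau_I:{\rm Cl}(A)\to\mathbb R$.

Kurano connected these coefficients with the singular Riemann-Roch theorem. Let $\tau_i([A])$ be the $i$-dimensional component of the Todd class of $A$, and let $\ch$ be the local Chern character (Chapters~18 and~20 of \cite{F}).

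\begin{Theorem}[Kurano \cite{K06}]\label{kurano}
Let $A$ be an F-finite normal local ring with perfect residue field, which is a homomorphic image of a regular local ring.
\begin{enumerate}
\item For a finitely generated torsion-free module $M$,
\[
\beta(I,M)=\tau_I\Bigl(\cl(M)-\frac{\rank M}{2}\cl(\omega_A)\Bigr).
\]
\item If $A/I$ has a finite free resolution $\FF$, then
\[
\ell_A(A/I^{[q]})=\sum_{i=0}^d\bigl(\ch(\FF)\cap\tau_i([A])\bigr)q^i .
\]
\end{enumerate}
\end{Theorem}

Part (2) describes the whole function by intersection theory. Its hypothesis, however, forces $A$ to be Cohen-Macaulay, and it fails for $I=\m$ unless $A$ is regular. See the survey \cite{Ch} for a discussion of this restriction. So two questions remain.

\begin{Question}\label{question}
Let $I$ be an arbitrary $\m$-primary ideal.
\begin{enumerate}
\item Is $e_{HK}(I,A)$ determined by local Chern characters?
\item If all local Chern characters vanish on $\tau_{d-1}([A])$, does $\beta(I,A)$ vanish?
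\end{enumerate}
\end{Question}

A {\em short complex} over $A$ is a complex $\FF:0\to F_d\to\cdots\to F_0\to0$ of finitely generated free modules whose homology has finite length. Its {\em Dutta multiplicity} is the rational number
\[
\chi_\infty(\FF)=\ch_d(\FF)\cap[\spec A].
\]
This definition does not use the Frobenius map (cf.\ \cite{K93}). The first question has the following answer.

\begin{Theorem}\label{formula}
Let $(A,\m,k)$ be a complete local domain of dimension $d\ge1$ and characteristic $p$, with $k$ perfect. For every $\m$-primary ideal $I$,
\[
e_{HK}(I,A)=\inf_{A',\,\FF}\ \frac{[k':k]}{\rank_AA'}\,\chi_\infty(\FF).
\]
Here $A'$ runs over the module-finite extension domains of $A$, $k'$ is the residue field of $A'$, and $\FF$ runs over the short complexes over $A'$ such that $H_0(\FF)$ maps onto $A'/IA'$.
\end{Theorem}

If $k$ is infinite and only Koszul complexes are allowed, the same infimum is the Hilbert-Samuel multiplicity of $I$. Thus short complexes do for the Hilbert-Kunz multiplicity what minimal reductions do for the Hilbert-Samuel multiplicity. The difficulty is to construct enough of them. This is done by the next theorem, which holds in every characteristic.

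\begin{Theorem}\label{approx}
Let $(A,\m)$ be a complete local domain of dimension $d\ge1$. Fix $\epsilon>0$ and an integer $r$. There exist $0\neq c\in A$ and a constant $C$ with the following property.

For every $n\ge1$ and every module $M$ generated by $r$ elements with $\m^nM=0$, there are a short complex $\FF$ and an exact sequence
\[
0\longrightarrow L\longrightarrow H_0(\FF)\longrightarrow M\longrightarrow0
\]
such that $L,H_1(\FF),\ldots,H_d(\FF)$ are killed by $c$ and have length at most $Cn^{d-1+\epsilon}$.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $A$ and $I$ be as in Theorem~\ref{formula}, with $A$ Cohen-Macaulay, and let $\epsilon>0$. For each $q$, the module $A/I^{[q]}$ is a quotient of a module of finite length with a finite free resolution $\FF_q$ such that
\[
0\le\sum_{i=0}^d\bigl(\ch(\FF_q)\cap\tau_i([A])\bigr)q'^{\,i}-\ell_A(A/I^{[qq']})\le Cq^{d-1+\epsilon}q'^{\,d}
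\]
for all powers $q'$ of $p$. The constant $C$ is independent of $q$ and $q'$.
\end{Corollary}

\begin{Remark}
The exponent $d-1$ in Theorem~\ref{approx} cannot be lowered (Example~\ref{sharp}). We do not know whether $\epsilon$ can be removed.

The right side of the formula in Theorem~\ref{formula} makes sense in any characteristic. We do not compare it with the perfectoid Hilbert-Kunz multiplicity of \cite{CLMST}. Nor do we settle whether the Hilbert-Kunz multiplicities of the reductions of a ring modulo $p$ converge as $p\to\infty$ (see \cite{CR}).
\end{Remark}

The second question has a negative answer.

\begin{Theorem}\label{second}
For every prime $p$, there is a $3$-dimensional normal Cohen-Macaulay local ring $A$, essentially of finite type over an algebraically closed field of characteristic $p$, such that
\begin{enumerate}
\item $\beta(J,A)=0$ for every $\m$-primary ideal $J$ of finite projective dimension, and
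\item $\beta(I,A)\ne0$ for some $\m$-primary ideal $I$.
\end{enumerate}
\end{Theorem}

By \cite{K04} and Section~3 of \cite{K06}, condition (1) says exactly that $\tau_2([A])$ is numerically equivalent to zero.

The proofs borrow several ideas. Counting lengths by leading exponents is Okounkov's method, in the local form due to Cutkosky~\cite{Cu}. Hern\'andez and Jeffries~\cite{HJ} applied it to Frobenius powers. The splitting given by the Noether different is classical (see \cite{IT}). The group $\Gamma$ of Section~2 is modelled on Thomason's description of dense subcategories~\cite{Th}. Roberts and Srinivas~\cite{RS} found that rational equivalence on a projective variety restricts the modules of finite projective dimension over its cone, and the proof of Theorem~\ref{second}\,(1) follows their idea.

Theorems~\ref{formula} and~\ref{approx} are proved in Section~2, and Theorem~\ref{second} in Section~3.

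\section{A proof of Theorem~\ref{formula} and Theorem~\ref{approx}}

Let $(A,\m,k)$ be as in Theorem~\ref{approx}. We first build a group which measures the failure of the theorem. We then show that, in this group, a cyclic module killed by $\m^n$ can be replaced by about $K^{d-1}$ cyclic modules killed by about $\m^{n/K}$, and we iterate.

There is a complete regular local subring $S\subset A$ with residue field $k$ over which $A$ is finite and generically separable. In characteristic $p$ this is the Cohen-Gabber theorem~\cite{KS}. Let $\mu$ be the number of generators of $A$ as an $S$-module. Fix a non-zero element $c$ of the maximal ideal of $S$ with the following two properties.
\begin{itemize}
\item[(a)] Multiplication by $c$ on $A$ factors through a free $S$-module.
\item[(b)] There is $\sum a_i\otimes b_i\in A\otimes_SA$ such that $\sum a_ib_i=c$ and $\sum aa_i\otimes b_i=\sum a_i\otimes b_ia$ for all $a\in A$.
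\end{itemize}
For (b), clear denominators in the separability idempotent of the extension of fraction fields. The element required in Theorem~\ref{approx} will be a power of $c$.

\begin{Remark}\label{notation}
We collect some notation and elementary facts.

(1) We work in the derived category of $A$. Let $\mathcal P_t$ be the class of objects isomorphic to a finite free complex in homological degrees $0,\ldots,t$. It is closed under extensions. An object of $\mathcal P_d$ with homology of finite length is also called short.

Write $X/c^t$ for the cone of $c^t:X\to X$, and let $\|X\|$ be the total length of the homology of $X/c$. The function $\|\cdot\|$ is subadditive on triangles. The homology of $X/c^t$ has total length at most $t\|X\|$.

(2) For a finitely generated $S$-module $W$, put $\ext W=A\otimes^{\mathbf L}_SW$. By (a), $c$ kills $H_i(\ext W)$ for $i>0$. The number $\|\ext W\|$ is at most a constant times $\ell_S(W/cW)+\ell_S(0:_Wc)$.

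(3) Call $W$ a {\em lattice} if $c$ is a non-zero-divisor on $W$ and $W/cW$ has finite length. Then $\ext W\in\mathcal P_{d-1}$. For an $S$-module $N$ of finite length, let $\wid(N)$ be the least value of $\ell_S(W/cW)$ among the lattices $W$ which map onto $N$.

A submodule of finite colength in a lattice is a lattice with the same value of $\ell_S(W/cW)$. Hence $\wid$ does not increase on passing to subquotients. It is subadditive on direct sums, and
\[
\ell_S(0:_Nc)=\ell_S(N/cN)\le\wid(N).
\]
If $c,z_2,\ldots,z_d$ is a system of parameters of $S$, the lattice $(S/(z_2^n,\ldots,z_d^n))^\mu$ shows that $\wid(A/\m^n)=O(n^{d-1})$.

(4) A {\em cover} of a short complex $\FF$ is a map $\VV\to\FF$ which is surjective on $H_0$, with $\VV\in\mathcal P_{d-1}$. Tensoring with $k$, we see that the fibre of a cover also lies in $\mathcal P_{d-1}$.
\end{Remark}

To obtain uniform constants, we work with families indexed by a set $\Lambda$ with a {\em weight} $w:\Lambda\to\mathbb R_{>0}$. The index is omitted from the notation, and $O(w)$ means bounded by a constant multiple of $w$ on $\Lambda$. The complexes in a family always have homology in a fixed finite range of degrees.

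A family of maps $f:X\to Y$ is a {\em $c$-isomorphism} if one power of $c$ kills the kernels and cokernels of all the maps $H_i(f)$. The five lemma holds for $c$-isomorphisms. If $f$ is one, then a fixed power $c^t$ is zero on its cone. So there are $g_1,g_2:Y\to X$ with $fg_1=c^t$ and $g_2f=c^t$. The map $g=c^tg_1=c^tg_2$ satisfies $fg=c^{2t}$ and $gf=c^{2t}$. In particular, being $c$-isomorphic is an equivalence relation.

A family $M$ of modules of finite length is {\em admissible} if $\wid(M)=O(w)$. A family $\FF$ of short complexes is {\em admissible} if it has covers $\VV\to\FF$ with $\|\FF\|+\|\VV\|=O(w)$. A family of $A$-modules is {\em good} if it is admissible and is $c$-isomorphic to an admissible family of short complexes. For an $A$-module $M$, set
\[
M^\flat={\rm Ker}(A\otimes_SM\to M),
\]
where $A$ acts through the first factor.

\begin{Lemma}\label{good}
\begin{itemize}
\item[(i)] An admissible family killed by a fixed power of $c$ is good.
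\item[(ii)] If $N$ is an admissible family of $S$-modules, then $A\otimes_SN$ is good. If $M$ is an admissible family of $A$-modules, then $M\oplus M^\flat$ is good.
\item[(iii)] Let $0\to M'\to M\to M''\to0$ be exact, with $M$ admissible. If $M'$ and $M''$ are good, then $M$ is good.
\item[(iv)] If $M\oplus N$ and $N$ are good, then $M$ is good.
\item[(v)] If $M$ is good, there are short complexes $\GG$ and surjections $H_0(\GG)\to M$ such that the kernels and the $H_i(\GG)$ with $i>0$ are killed by a fixed power of $c$ and have length $O(w)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), use the zero complex.

(ii) Choose a lattice $W$ onto $N$ with $\ell_S(W/cW)=O(w)$. The complex $\ext N$ is short and is covered by $\ext W$, so it is admissible. The map $\ext N\to A\otimes_SN$ is a $c$-isomorphism. Its target is admissible, being a quotient of $N^\mu$ over $S$.

Let $\pi:A\otimes_SM\to M$ be the multiplication map, and put $\sigma(x)=\sum a_i\otimes b_ix$. By (b), $\sigma$ is $A$-linear and $\pi\sigma=c$. The maps
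\[
(x,y)\mapsto\sigma(x)+y,\qquad z\mapsto(\pi(z),\,cz-\sigma\pi(z))
\]
between $M\oplus M^\flat$ and $A\otimes_SM$ have both composites equal to $c$. This proves (ii). It also shows that multiplication on $M$ by a fixed power of $c$ factors through the natural map $\ext M\to M$.

(iii) Take $c$-isomorphisms $g:M'\to\FF'$ and $f:\FF''\to M''$, where $\FF'$ and $\FF''$ are admissible with covers $\VV'$ and $\VV''$. Multiplying $f$ by a power of $c$, we may assume that it factors through $\ext{M''}$. Let $\delta:M''\to M'[1]$ be the class of the sequence, and define $\FF$ by a triangle
\[
\FF'\longrightarrow\FF\longrightarrow\FF''\xrightarrow{\ g[1]\,\delta f\ }\FF'[1].
\]
Then $\FF$ is short and $\|\FF\|=O(w)$. The extension of $\FF''$ by $M'$ with class $\delta f$ maps to both $M$ and $\FF$, and both maps are $c$-isomorphisms by the five lemma.

It remains to cover $\FF$. Choose a lattice $W$ onto $M$ with $\ell_S(W/cW)=O(w)$, and let $W'$ be the kernel of $W\to M''$. Let $\UU$ be a homotopy pull-back of
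\[
\VV''\longrightarrow\ext{M''}\longleftarrow\ext W .
\]
It is an extension of $\VV''$ by $\ext{W'}$. So $\UU\to\FF''$ is a cover, and $\|\UU\|=O(w)$. The composite $\UU\to M''$ factors through $\ext W\to M$, so it is killed by $\delta$. Therefore $\UU\to\FF''$ lifts to $\FF$, and $\VV'\oplus\UU\to\FF$ is a cover.

(iv) Let $\mathbb X$ and $\mathbb Y$ be admissible families of short complexes which are $c$-isomorphic to $M\oplus N$ and $N$. The inclusion and the projection of $N$ give maps $\iota:\mathbb Y\to\mathbb X$ and $\pi:\mathbb X\to\mathbb Y$ with $\pi\iota=c^t$, for a fixed $t$. By the five lemma, the cone $\mathbb D$ of $\iota$ is $c$-isomorphic to $M$. We have to replace $\mathbb D\in\mathcal P_{d+1}$ by a short complex.

Let $\VV\to\mathbb Y$ be a cover with $\|\VV\|=O(w)$. Let $\VV'$ be its fibre and $\partial:\mathbb Y\to\VV'[1]$ the boundary map. Then $\VV'\in\mathcal P_{d-1}$ and $\|\VV'\|=O(w)$. Let $\mathbb E$ be the fibre of $\partial\pi:\mathbb X\to\VV'[1]$. It is an extension of $\mathbb X$ by $\VV'$, so $\mathbb E\in\mathcal P_d$. Apply the $3\times3$ lemma to the commutative square $(\partial\pi)\circ\iota=c^t\circ\partial$. We obtain an object $\FF$ and triangles
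\[
\VV\to\mathbb E\to\FF\to\VV[1],\qquad
\VV'/c^t\to\FF\to\mathbb D\to(\VV'/c^t)[1].
\]
By the first triangle, $\FF\in\mathcal P_d$. By the second, $\FF$ is short, is $c$-isomorphic to $M$, and satisfies $\|\FF\|=O(w)$.

Finally, pull back a cover $\UU\to\mathbb X$ with $\|\UU\|=O(w)$ along $\mathbb E\to\mathbb X$. The result $\UU'$ is an extension of $\UU$ by $\VV'$. Both $\UU'\to\mathbb E$ and $\mathbb E\to\FF$ are surjective on $H_0$. So $\UU'$ covers $\FF$, and $\|\UU'\|=O(w)$.

(v) Take $c$-isomorphisms $f:\FF\to M$ and $g:M\to\FF$ with $fg=c^s$ and $\FF$ admissible. Choose a lattice $W$ onto $M$ as in (iii), and let $\pi:\ext W\to M$ be the induced map. Let $\GG$ be the cone of
\[
(g\pi,-c^s):\ext W\longrightarrow\FF\oplus\ext W .
\]
It is an extension of $\ext W/c^s$ by $\FF$, so it is short and $\|\GG\|=O(w)$. The map $(f,\pi)$ induces a $c$-isomorphism $\GG\to M$ which is surjective on $H_0$. Hence a fixed power $c^t$ kills the kernel on $H_0$ and all higher homology. These modules are then contained in the modules $0:_{H_i(\GG)}c^t$, whose total length is at most $t\|\GG\|$.
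\end{proof}

Call two admissible families of $A$-modules equivalent if they become isomorphic after adding good families. By (ii), the equivalence classes form an abelian group $\Gamma$ under direct sum, with $-[M]=[M^\flat]$. By (iv), $[M]=0$ if and only if $M$ is good. For an exact sequence $0\to M'\to M\to M''\to0$ of admissible families, $M\oplus M'^\flat\oplus M''^\flat$ is good by (ii) and (iii). Hence
\[
[M]=[M']+[M''].
\]
So classes in $\Gamma$ are additive on filtrations whose number of steps is bounded on $\Lambda$. An equality in $\Gamma$ remains true if the families are reindexed or the weight is increased.

\begin{Remark}\label{valuation}
Next we introduce leading exponents.

(1) Let $(B,\n,k_B)$ be the local ring at a regular closed point of the closed fibre of the normalized blow-up of $\m$. It is a regular local ring of dimension $d$ which birationally dominates $A$, and $[k_B:k]<\infty$. By Izumi's theorem there is an integer $a\ge1$ such that
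\begin{equation}\label{izumi}
\n^{an}\cap A\subset\m^n\qquad\text{for all }n
\end{equation}
(see \cite{Re} and Section~4 of \cite{Cu}). Let $y_1,\ldots,y_d$ generate $\n$. Write $|\alpha|=\sum|\alpha_j|$, and order $\NN^d$ first by $|\alpha|$ and then lexicographically. The {\em leading term} of $0\ne f\in B$ is the smallest term of its initial form in ${\rm gr}_\n B=k_B[y]$.

For an $A$-submodule $U\subset B$, let $U_\alpha\subset k_B$ consist of $0$ and the leading coefficients of the elements of $U$ with leading exponent $\alpha$. It is a $k$-subspace. If $U\subset U'$ both contain a power of $\n$, then
\begin{equation}\label{count}
\ell_A(U'/U)=\sum_\alpha\dim_kU'_\alpha/U_\alpha .
\end{equation}

(2) Let $\theta_1=1,\theta_2,\ldots\in B$ lift a basis of $k_B$ over $k$. Choose $0\ne g\in A$ such that all $g\theta_i$ and $g\theta_iy_j^{\pm1}$ lie in $A$. Let $u\in\NN^d$ be the leading exponent of $g$; note that $u\neq0$. Multiplying by products of $t\ge1$ of these elements, we obtain
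\begin{equation}\label{cone}
U_\alpha\ne0\ \Longrightarrow\ U_{\alpha+tu+z}=k_B\quad\text{for all }z\in\mathbb Z^d\text{ with }|z|\le t .
\end{equation}
The elements $g^j\theta_iy^\alpha$ with $|\alpha|<j$ generate an ideal $\mathfrak b$ of $A$. Division by $g^j$ maps $\mathfrak b$ onto $B/\n^j$ and kills $\mathfrak b\cap\m^{(|u|+1)j}$. After enlarging $a$, it follows that
\begin{equation}\label{subquot}
B/\n^j\text{ is a subquotient of the $A$-module }A/\m^{aj}.
\end{equation}

(3) An {\em upper set} is a subset $E\subset\NN^d$ with finite complement such that $E+\NN^d=E$. Let $I(E)\subset B$ be generated by the $y^\alpha$ with $\alpha\in E$. Adding one point to an upper set enlarges this ideal by length at most one. Comparing with the length of $B/\n^N$ for large $N$, we get $\ell_B(B/I(E))=\#(\NN^d\setminus E)$. Hence the leading exponents of $I(E)$ are exactly the points of $E$, and $I(E)\cap I(E')=I(E\cap E')$.

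It follows that, for upper sets $E\supset E'$, the module $I(E)/I(E')$ depends up to isomorphism only on $D=E\setminus E'$. We denote it by $B[D]$. For any upper set $G$, there is an exact sequence
\[
0\to B[D\cap G]\to B[D]\to B[D\setminus G]\to0 .
\]
Put $Q_m=B/(y_1^m,\ldots,y_d^m)$. If $D$ is a translate of $[0,m)^d$, then $B[D]$ is cyclic, is killed by the $y_j^m$, and has length $m^d$ over $B$. So $B[D]\cong Q_m$.
\end{Remark}

The next lemma says that a quotient of $B$ consists of copies of one box, except along a boundary.

\begin{Lemma}\label{cut}
Fix an integer $h\ge1$. Consider the pairs $(m,U)$, where $m\ge1$ and $U\subset B$ is an $A$-submodule containing $\n^{hm}$, with weight $m^{d-1}$. For each pair there are an integer $0\le\kappa\le h^d$ and at most $4d^2|u|h^{d-1}$ subquotients $N_j$ of the $A$-module $B/\n^{dm}$ such that
\[
[B/U]=[Q_m^{\oplus\kappa}]+\Bigl[\bigoplus_jN_j\Bigr]\ \text{ in }\Gamma,
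\qquad
\ell_A(B/U)=\kappa\,\ell_A(Q_m)+\sum_j\ell_A(N_j).
\]
\end{Lemma}

\begin{proof}
All modules below are admissible by (\ref{subquot}). The number of exact sequences used is bounded in terms of $h$ and $d$. So the same computation proves both equalities.

For an integer point $\gamma\in[0,h)^d$, consider the following subsets of $\NN^d$:
\[
Z_\gamma=m\gamma+[0,m)^d,\qquad Z^+_\gamma=m\gamma+[0,2m)^d .
\]
Call $\gamma$ {\em empty} if $U_\alpha=0$ for all $\alpha\in Z_\gamma^+$, {\em full} if $U_\alpha=k_B$ for all $\alpha\in Z_\gamma^+$, and {\em mixed} otherwise. Let $\kappa$ be the number of empty points.

By (\ref{cone}), if $\gamma$ is not empty, then $\gamma+tu$ is full whenever $t\ge2d$ and $\gamma+tu\in[0,h)^d$. So each coset of $\mathbb Zu$ contains at most $2d$ mixed points. At most $|u|h^{d-1}$ cosets meet $[0,h)^d$. Thus there are at most $2d|u|h^{d-1}$ mixed points.

For $0\le i<h$, put $D_i=\{\alpha: im\le|\alpha|<(i+1)m\}$. The cube $Z_\gamma$ meets $D_i$ only if $|\gamma|\le i<|\gamma|+d$. The module $B/U$ has a filtration with factors
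\[
H_i=\n^{im}\big/\bigl((U\cap\n^{im})+\n^{(i+1)m}\bigr).
\]
Let $T_i$ be the set of $\alpha\in D_i$ such that $U_\beta=0$ for all $\beta\in(\alpha+\NN^d)\cap D_i$. Then $E_i=T_i\cup\{\alpha:|\alpha|\ge(i+1)m\}$ is an upper set. No point of $T_i$ is a leading exponent of $U$. So the natural map
\[
B[T_i]=I(E_i)/\n^{(i+1)m}\longrightarrow H_i
\]
is injective.

The module $B[T_i]$ has a filtration with factors $B[T_i\cap Z_\gamma]$. If $\gamma$ is full, this factor is zero. If $\gamma$ is empty, then $Z_\gamma\subset\bigcup_{i<h}D_i$ and $T_i\cap Z_\gamma=D_i\cap Z_\gamma$ for all $i$. In that case
\[
\sum_i\bigl[B[T_i\cap Z_\gamma]\bigr]=\bigl[B[Z_\gamma]\bigr]=[Q_m].
\]
If $\gamma$ is mixed, it contributes at most $d$ subquotients of $Q_m$, which is a quotient of $B/\n^{dm}$.

It remains to treat $H_i/B[T_i]$. For each mixed $\gamma$ with $Z_\gamma\cap D_i\ne\emptyset$, put $G_\gamma=y^{m\gamma}B\cap\n^{im}$. Consider the $A$-submodule
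\[
U'=(U\cap\n^{im})+I(E_i)+\sum_\gamma G_\gamma
\]
of $\n^{im}$. We have $U'_\alpha=k_B$ for every $\alpha\in D_i$, because the three summands take care of the full, the empty and the mixed cubes respectively. By (\ref{count}), $U'=\n^{im}$. So $H_i/B[T_i]$ is the sum of the images of the $G_\gamma$. Since $y^{m\gamma}\n^{dm}\subset\n^{(i+1)m}$, each image is a subquotient of $B/\n^{dm}$. Adding the images one at a time, we filter $H_i/B[T_i]$ by such subquotients.

Altogether each mixed point has contributed at most $2d$ subquotients.
\end{proof}

\begin{Lemma}\label{step}
There is an integer $b\ge1$ such that the following holds for every integer $K\ge1$. Consider the pairs $(n,J)$, where $n\ge1$ and $J$ is an ideal containing $\m^n$, with weight $n^{d-1}$. To each pair one can attach at most $bK^{d-1}$ ideals $J_j\supset\m^{b\lceil n/K\rceil}$ so that the family
\[
A/J\oplus\bigoplus_jA/J_j
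\]
is good.
\end{Lemma}

\begin{proof}
The constants $C_1,C_2,C_3$ below are independent of $K$, $n$ and $J$. Let $x_1,\ldots,x_d$ be a regular system of parameters of $S$, and put $\q_s=(x_1^s,\ldots,x_d^s)A$. Enlarge $a$ so that $\m^{as}\subset\q_s$ for all $s$. We have
\[
\ell_A(A/\q_s)=(\rank_SA)s^d+O(s^{d-1}),
\]
and $\q_n\subset J\subset\q_0=A$. So we can choose $J'=\q_s$ with $0\le s\le n$ such that
\[
|\ell_A(A/J)-\ell_A(A/J')|\le C_1n^{d-1}.
\]
The family $A/J'$ is good by Lemma~\ref{good}\,(ii).

Put $m=\lceil n/K\rceil$, $h=a^2K$, $U=J+\n^{hm}$ and $U'=J'+\n^{hm}$. By (\ref{izumi}), both $J$ and $J'$ contain $\n^{hm}\cap A$. Hence $A/J\subset B/U$ and $A/J'\subset B/U'$, and both quotients equal $B/(A+\n^{hm})$. Lemma~\ref{cut} now gives
\[
[A/J]=[B/U]-[B/U']=[Q_m^{\oplus\kappa}]-[Q_m^{\oplus\kappa'}]+\sum_j[N_j]-\sum_j[N'_j].
\]
We have $n^{d-1}\le K^{d-1}m^d$, $\ell_A(Q_m)\ge m^d$ and $\ell_A(B/\n^{dm})\le d^d\ell_A(Q_m)$. So the equalities of lengths in Lemma~\ref{cut} imply $|\kappa-\kappa'|\le C_2K^{d-1}$.

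Cancel the common copies of $Q_m$. By (\ref{subquot}), each remaining term is a subquotient of $A/\m^{adm}$, and so its class is the difference of the classes of two cyclic modules. Thus $-[A/J]$ is a sum of at most $C_3K^{d-1}$ terms $\pm[A/\mathfrak c]$ with $\mathfrak c\supset\m^{adm}$.

To remove the minus signs, use $-[A/\mathfrak c]=[(A/\mathfrak c)^\flat]$. If $v_1,\ldots,v_\mu$ generate $A$ over $S$, then $(A/\mathfrak c)^\flat$ is generated over $A$ by the elements $1\otimes v_i-v_i\otimes1$. It is killed by $\q_{adm}$, and hence by $\m^{a^2dm}$. So it has a filtration with $\mu$ cyclic factors killed by $\m^{a^2dm}$. Any integer $b\ge\max\{\mu C_3,a^2d\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Fix $K\ge4b$ so large that $(2b)^d\le(K/2b)^\epsilon$. Let $J\supset\m^n$. Put $n_0=n$. As long as $n_i\ge K$, put
\[
n_{i+1}=b\lceil n_i/K\rceil\le(2b/K)\,n_i .
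\]
Let $t$ be the first index with $n_t<K$. Since $1\le n_t\le(2b/K)^tn$, we have $(2b)^{dt}\le n^\epsilon$.

Put $M_0=A/J$. Suppose that $i<t$ and that $M_i$ is a direct sum of at most $(bK^{d-1})^i$ cyclic modules killed by $\m^{n_i}$. Apply Lemma~\ref{step} to each summand, and let $M_{i+1}$ be the direct sum of all the attached cyclic modules. Put $M_{t+1}=0$.

For $i<t$, the module $M_i\oplus M_{i+1}$ is a direct sum of members of the good family of Lemma~\ref{step}. For $i=t$, it is a direct sum of cyclic modules killed by $\m^K$, and these form a good family by Lemma~\ref{good}\,(i). In either case the sum of the weights of the members is at most
\[
(bK^{d-1})^in_i^{d-1}\le(2b)^{di}n^{d-1}.
\]
The sum of these bounds over $0\le i\le t$ is at most $2n^{d-1+\epsilon}$.

Under direct sums, the exponent of $c$ in a $c$-isomorphism does not grow, and $\|\cdot\|$ and $\wid$ are subadditive. So the families
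\[
X=\bigoplus_{i\le t,\ i\text{ even}}(M_i\oplus M_{i+1}),\qquad
Y=\bigoplus_{i\le t,\ i\text{ odd}}(M_i\oplus M_{i+1}),
\]
indexed by the pairs $(n,J)$, are good for the weight $n^{d-1+\epsilon}$. But $X\cong A/J\oplus Y$. By Lemma~\ref{good}\,(iv), the family $A/J$ is good for this weight.

A module with $r$ generators which is killed by $\m^n$ is a quotient of $(A/\m^n)^r$, and it has a filtration with $r$ cyclic factors. By Lemma~\ref{good}\,(iii), the family of all such modules is good for the weight $n^{d-1+\epsilon}$. Now apply Lemma~\ref{good}\,(v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $F^e$ denote base change along the $e$-th Frobenius map. We use the following theorem of Roberts (Chapters~7 and~12 of \cite{Ro}). For a short complex over a complete local domain of characteristic $p$ with perfect residue field,
\begin{equation}\label{roberts}
\chi_\infty(\FF)=\lim_{e\to\infty}\ell\bigl(F^e(H_0(\FF))\bigr)/p^{de}.
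\end{equation}
Let $(A',\FF)$ be as in the theorem. Since $F^e$ is right exact, (\ref{roberts}) gives
\[
[k':k]\,\chi_\infty(\FF)\ge[k':k]\,e_{HK}(IA',A')=(\rank_AA')\,e_{HK}(I,A).
\]

For the opposite inequality, note that $I^{[q]}\supset\m^{Nq}$ for a fixed $N$. Theorem~\ref{approx} gives short complexes $\FF_q$ and exact sequences
\begin{equation}\label{seq}
0\to L_q\to H_0(\FF_q)\to A/I^{[q]}\to0,\qquad\ell_A(L_q)=O(q^{d-1+\epsilon}).
\end{equation}
Let $q'=p^{e'}$. Applying $F^{e'}$ to (\ref{seq}) and to a composition series of $L_q$, we get
\begin{equation}\label{estimate}
0\le\ell_A\bigl(F^{e'}(H_0(\FF_q))\bigr)-\ell_A(A/I^{[qq']})\le\ell_A(L_q)\,\ell_A(A/\m^{[q']}).
\end{equation}
By (\ref{roberts}), it follows that
\[
\chi_\infty(\FF_q)/q^d=e_{HK}(I,A)+O(q^{-1+\epsilon}).
\]
The extension $A'=A^{1/q}$ has rank $q^d$ and residue field $k$. The isomorphism $A'\to A$ given by $x\mapsto x^q$ carries $IA'$ to $I^{[q]}$. Regarding $\FF_q$ as a complex over $A'$, taking $\epsilon<1$ and letting $q\to\infty$, we obtain the theorem.
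\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $A$ is Cohen-Macaulay, the short complexes $F^{e'}(\FF_q)$ are acyclic by the acyclicity lemma~\cite{PS}. By the local Riemann-Roch formula, as in Section~3 of \cite{K06}, the length of $F^{e'}(H_0(\FF_q))$ equals $\sum_i(\ch(\FF_q)\cap\tau_i([A]))q'^{\,i}$. The assertion follows from (\ref{estimate}).
\end{proof}

\section{A proof of Theorem~\ref{second}}

Let $k_0=\overline{\mathbb F}_p$, and let $Z_0\subset\mathbb P^3_{k_0}$ be a smooth ordinary quartic surface. A general quartic form $f$ defines one, because the coefficient of $(x_0x_1x_2x_3)^{p-1}$ in $f^{p-1}$ is non-zero for $f=x_0x_1x_2x_3$. The Picard number of $Z_0$ is at most $20$, while its second Betti number is $22$ (see \cite{Ar}).

Let $k$ be an algebraic closure of the function field of $Z_0$. Put $Z=Z_0\otimes_{k_0}k$, and let $z\in Z(k)$ be the point given by the generic point of $Z_0$. Since $H^1(\mathcal O_{Z_0})=0$, we have ${\rm Pic}(Z)={\rm Pic}(Z_0)$. The following lemma is the usual decomposition of the diagonal~\cite{BS}.

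\begin{Lemma}\label{bloch}
The class $[z]$ is not in the image of ${\rm CH}_0(Z_0)_{\mathbb Q}\to{\rm CH}_0(Z)_{\mathbb Q}$.
\end{Lemma}

\begin{proof}
Suppose that it is the image of $\zeta$. Taking norms, we may assume that the relation holds over the function field of $Z_0$. Spreading it out, we can write the class of the diagonal in ${\rm CH}_2(Z_0\times Z_0)_{\mathbb Q}$ as $Z_0\times\zeta+\Theta$, where $\Theta$ is supported on $D\times Z_0$ for a divisor $D$. Let these cycles act on $\ell$-adic $H^2(Z_0)$, from the second factor to the first. The cycle $Z_0\times\zeta$ acts as zero, and $\Theta$ maps into the span of the components of $D$. So $H^2(Z_0)$ is spanned by divisors, a contradiction.
\end{proof}

Let $X$ be the blow-up of $Z$ at $z$. Let $E$ be the exceptional curve and $H$ the pull-back of a hyperplane. Then $K_X=E$, and $h=2H-E$ is very ample. Put
\[
M_j=\bigoplus_{t\in\mathbb Z}H^0(X,th+jE),\qquad
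\Phi(j)=\sum_{t\in\mathbb Z}h^1(X,th+jE).
\]
Let $A$ be the localization of the normal graded ring $R=M_0$ at its homogeneous maximal ideal. The canonical module of $R$ is $M_1$. Both $M_0$ and $M_1$ vanish in negative degrees.

Since $H^1(Z,\mathcal O(a))=0$ for all $a$, we have
\begin{equation}\label{jets}
H^1(X,aH-bE)={\rm Coker}\bigl(H^0(Z,\mathcal O(a))\to\mathcal O_{Z,z}/\m_z^b\bigr)\qquad(b\ge0).
\end{equation}
This group is zero if $b=0$ or $a\ge b-1$. For $j\le0$, apply (\ref{jets}) to $th+jE=2tH-(t-j)E$ when $t\ge j$, and to its Serre dual when $t<j$. We find that $H^1(X,th+jE)=0$ unless $j<t<-j$. In particular $\Phi(0)=0$, so $A$ is Cohen-Macaulay. By Serre duality, $\Phi(1)=0$.

The dimension of the group in (\ref{jets}) does not decrease with $b$, and it equals $b(b+1)/2$ if $a<0$. Therefore
\begin{equation}\label{phi}
\Phi(-q)-\Phi(1-q)\ge\sum_{t=1-q}^{-1}(t+q)=\frac{q(q-1)}2 .
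\end{equation}

First we prove (1). Let $\FF$ be a bounded finite free complex over $A$ with homology of finite length. Let $\pi:Y\to\spec A$ be the resolution obtained from $\spec_X\bigoplus_{t\ge0}\mathcal O(th)$ by localization, and let $\iota:X\to Y$ be the zero section. The complex $\pi^*\FF$ is exact outside $X$. By d\'evissage, its homology defines a class $\alpha\in K_0(X)$.

For $i=0,1$, the pull-back of $\mathcal O(iE)$ to $Y$ has module of sections $M_i\otimes_RA$, and its higher cohomology has finite length. The alternating sum of the ranks in $\FF$ is zero, so $\chi(\FF\otimes T)=0$ for every module $T$ of finite length. By the projection formula,
\[
\chi(\FF\otimes_RM_i)=\chi\bigl(X,\alpha\cdot[\mathcal O(iE)]\bigr).
\]
Moreover,
\[
\alpha\cdot(1-[\mathcal O(h)])=\iota^*\iota_*\alpha=[\iota^*\pi^*\FF]=0 .
\]
Taking Chern characters, we see that $\alpha$ has rank zero and that $h\cdot c_1(\alpha)=0$ in ${\rm CH}_0(X)_{\mathbb Q}$. Write $c_1(\alpha)=D+bE$ with $D\in{\rm Pic}(Z_0)$. Pushing forward to $Z$ gives $2H\cdot D+b[z]=0$. So $b=0$ by Lemma~\ref{bloch}. The Riemann-Roch theorem on $X$ now gives
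\[
\chi(\FF\otimes\omega_A)-\chi(\FF)=\deg(c_1(\alpha)\cdot E)=0 .
\]
Since $\omega_A$ is a maximal Cohen-Macaulay module, the acyclicity lemma shows that
\begin{equation}\label{trivial}
\ell_A(P\otimes\omega_A)=\ell_A(P)
\end{equation}
for every module $P$ of finite length and finite projective dimension.

By Theorem~\ref{kurano}\,(1), $\beta(I,\omega_A)=-\beta(I,A)$. Hence, for every $\m$-primary ideal $I$,
\begin{equation}\label{difference}
\ell_A(A/I^{[q]})-\ell_A(\omega_A/I^{[q]}\omega_A)=2\beta(I,A)q^2+O(q).
\end{equation}
If $J$ has finite projective dimension, so does $J^{[q]}$ by \cite{PS}. Then (\ref{trivial}) and (\ref{difference}) give $\beta(J,A)=0$.

Next we prove (2). Choose $\delta$ such that $L=\delta h-E$ is very ample, and choose $f_1,f_2,f_3\in H^0(X,L)\subset R_\delta$ which generate $\mathcal O(L)$. Choose $s_1,s_2\in R_1$ with no common zero on $E$. For a large integer $N$, put
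\[
\mathfrak a=(f_1,f_2,f_3),\qquad\q=(s_1^N,s_2^N),\qquad I_j=\mathfrak a+\q^j\quad(j=1,2).
\]
The ideals $I_1$ and $I_2$ have finite colength.

Fix $i\in\{0,1\}$ and $q$. Put $G=\bigoplus_tH^0(X,\mathcal O_{qE}(th+iE))$, and let $G'$ be the image of $M_i$ in $G$. The sheaf $\mathcal O_{qE}(th+iE)$ has a filtration with factors $\mathcal O_{\mathbb P^1}(t-i+j)$, $0\le j<q$. So $G$ is a $2$-dimensional Cohen-Macaulay module of multiplicity $q$ which vanishes in degrees less than $-q$. Since $\Phi(i)=0$, the module $G/G'$ has length $\Phi(i-q)$, and it vanishes in degrees at least $q$.

The kernel of $M_i/\mathfrak a^{[q]}M_i\to G'$ is $T=M_{i-q}/\mathfrak a^{[q]}M_i$. The Koszul complex of $f_1^q,f_2^q,f_3^q$, regarded as sections of $\mathcal O(qL)$, is exact on $X$. It shows that $T_t=0$ if
\[
H^1(X,th+(i-q)E-2qL)=H^2(X,th+(i-q)E-3qL)=0 .
\]
For $t\ge(3\delta+3)q$, both divisors have the form $aH-bE$ with $a>0$ and $0\le b\le a$. So these groups vanish.

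Take $N=3\delta+3$, and put $\mathfrak Q=\q^{[q]}$. By the bounds on degrees, $\mathfrak QG\subset G'$, and $T$ meets $\mathfrak Q\cdot(M_i/\mathfrak a^{[q]}M_i)$ trivially. The two generators of $\mathfrak Q$ form a regular sequence on $G$. Hence
\[
\mathfrak Q^jG/\mathfrak Q^{j+1}G\cong(G/\mathfrak QG)^{j+1},\qquad
\mathfrak Q^jG/\mathfrak Q^jG'\cong(G/G')^{j+1},
\]
and $\ell(G/\mathfrak QG)=N^2q^3$. It follows that
\begin{align*}
\ell(M_i/I_2^{[q]}M_i)-\ell(M_i/I_1^{[q]}M_i)
&=\ell(\mathfrak QG'/\mathfrak Q^2G')\\
&=2N^2q^3-2\Phi(i-q)+3\Phi(i-q)\\
&=2N^2q^3+\Phi(i-q).
\end{align*}
Subtract the equality for $i=1$ from the one for $i=0$. By (\ref{phi}) and (\ref{difference}),
\[
\beta(I_2A,A)-\beta(I_1A,A)\ge\frac14 .
\]
So one of these two coefficients is non-zero. This completes the proof of Theorem~\ref{second}. \qed

\section{Some examples}

\begin{Example}\label{sharp}
\begin{enumerate}
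\item
Let $A$ be as in Theorem~\ref{approx}, and assume that it is not regular. Write $b_i(M)$ for the Betti numbers of $M$. Suppose that $\FF$ is short and that $H_0(\FF)\to M$ is surjective with kernel $L$. The cone of $\FF\to M$ has the same Betti numbers as $M$ in degrees greater than $d+1$. Hence, for each $i>d+1$, the number $b_i(M)$ is at most a constant times
\[
\ell_A(L)+\sum_{j>0}\ell_A(H_j(\FF)).
\]
On the other hand, the sequence $0\to\m^n/\m^{n+1}\to A/\m^{n+1}\to A/\m^n\to0$ gives
\[
b_{d+3}(A/\m^n)+b_{d+2}(A/\m^{n+1})\ge b_{d+2}(k)\cdot\dim_k\m^n/\m^{n+1}.
\]
Since $b_{d+2}(k)\ne0$, the right side grows like $n^{d-1}$. So the error in Theorem~\ref{approx} cannot be made $o(n^{d-1})$.
\item
The exponent cannot be lowered for Frobenius powers either. Let $A$ and $I$ be as in Theorem~\ref{second}, so that $d=3$. Consider an exact sequence $0\to L\to P\to A/I^{[q]}\to0$, where $P$ has finite length and finite projective dimension. By (\ref{trivial}), the absolute value of the left side of (\ref{difference}) is at most a constant times $\ell_A(L)$. Since $\beta(I,A)\ne0$, the length of $L$ is at least a positive multiple of $q^2$ for large $q$. The same holds over the completion of $A$.
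\end{enumerate}
\end{Example}

\begin{Example}
\begin{enumerate}
\item
Suppose that $A$ has a module-finite extension $A'$ which is a regular local ring. Then the infimum in Theorem~\ref{formula} is attained by the minimal free resolution of $A'/IA'$ over $A'$. This is the formula
\[
e_{HK}(I,A)=\ell_A(A'/IA')/\rank_AA'
\]
of Watanabe and Yoshida~\cite{WY}.
\item
Let $A=\mathbb F_5[[x_1,\ldots,x_4]]/(x_1^4+\cdots+x_4^4)$. Han and Monsky~\cite{HM} showed that $e_{HK}(\m,A)=168/61$. Over a hypersurface, $\chi_\infty(\FF)=\chi(\FF)$ is an integer. So the values in Theorem~\ref{formula} which come from the extensions $A^{1/q}$ lie in $\mathbb Z[1/5]$. They approach $168/61$, but none of them equals it.
\end{enumerate}
\end{Example}

\end{document}
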